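\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Question}[Theorem]{Question}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\dbar}{\bar\partial}
\newcommand{\ddbar}{\sqrt{-1}\partial\bar\partial}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\sing}{\mathrm{sing}}
\newcommand{\Nak}{\mathrm{Nak}}

\begin{document}

\title[A short proof of optimal $L^2$ extension]
{A short proof of the optimal $L^2$ extension theorem for vector bundles
with singular hermitian metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, in full generality, of the optimal $L^2$ extension
theorem of Guan--Mi--Yuan for singular Nakano semi-positive vector bundles on
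weakly pseudoconvex K\"ahler manifolds. The proof applies one estimate three
times. It does not use the strong openness theorem, Siu's lemma, Demailly's
regularization of currents, or any earlier $L^2$ extension theorem.
\end{abstract}

\maketitle

\section{Introduction}

The $L^2$ extension problem asks whether a square integrable holomorphic
section on a subvariety $Y$ of a complex manifold $M$ extends to $M$ with a
bound on its $L^2$ norm, and what the best bound is.

Ohsawa--Takegoshi \cite{OT} proved the first theorem of this kind. After the
work of Zhu--Guan--Zhou \cite{ZGZ}, the best constant was found by B\l ocki
\cite{Bl} for pseudoconvex domains and by Guan--Zhou \cite{GZ} in a general
setting on Stein manifolds. Berndtsson--Lempert \cite{BL} gave a different
proof, and Chen \cite{Ch} recently gave a very short one for hyperplane
sections of pseudoconvex domains. These proofs reduce to smooth weights, which
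is possible on Stein manifolds.

On weakly pseudoconvex K\"ahler manifolds, smoothing a weight loses
positivity. Extension theorems with singular weights in this setting are due
to Demailly \cite{D16} and, with optimal constants, to Cao \cite{Cao} and
Zhou--Zhu \cite{ZZ18,ZZ20}. Guan--Mi--Yuan \cite{GMY} unified the theorems of
\cite{GZ} and \cite{ZZ20} and extended them to vector bundles with singular
metrics. Theirs is the only proof of the full statement that we know. It uses
the extension theorem for smooth metrics, the strong openness theorem
\cite{GZso} in a version for vector bundles \cite{GMY5}, a generalization of
Siu's lemma, Demailly's regularization theorem \cite{D94} on a K\"ahler
modification of $M$, and a smoothing of the gain function. Strong openness and
Siu's lemma are still described as essential to the K\"ahler theorem for line
bundles in \cite[Section 3]{LPWZ}. Siu's lemma is also used in the recent
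extension theorem of Liu--Xu--Zhang \cite{LXZ}, which concerns Stein manifolds
and another notion of Nakano positivity. This suggests the following question.

\begin{Question}\label{question}
Can the main theorem of \cite{GMY} be deduced directly from the
Bochner--Kodaira--Nakano identity, without these tools?
\end{Question}

We show that it can. Besides that identity, we use Hilbert space arguments and
classical theorems of Montel, Riemann and Cartan. Hironaka's theorem is used
only to describe the Ohsawa measure, which occurs in the statement.

\subsection{Singular hermitian metrics and Nakano positivity}

Let $(M,\omega)$ be a K\"ahler manifold of dimension $n$, let
$dV=\omega^n/n!$, and let $E$ be a holomorphic vector bundle of rank $r$ on
$M$. A \emph{measurable metric} on $E$ is a measurable hermitian form which is
finite and positive definite almost everywhere.

\begin{Definition}[cf. \cite{dC,GMY5}]\label{def:nak}
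Let $h$ be a measurable metric and $\theta$ a continuous real $(1,1)$-form. We
write $\Theta_h\succeq\theta$ if each point has a neighborhood $U$ with $C^2$
metrics $h_1\le h_2\le\cdots$ on $E|_U$ and uniformly bounded continuous
functions $\lambda_m\ge0$, such that $h_m\to h$ and $\lambda_m\to0$ almost
everywhere and
\[
\sqrt{-1}\Theta_{h_m}\ge_{\Nak}(\theta-\lambda_m\omega)\otimes\mathrm{Id}_E .
\]
\end{Definition}

The condition $\Theta_h(E)\ge^s_{\Nak}0$ of \cite{GMY} requires such
approximations, with $\theta=0$, on every member of an exhaustion of $M$. It
therefore implies $\Theta_h\succeq0$.

\begin{Definition}[cf. \cite{GMY}]\label{def:llb}
A measurable metric $H$ is \emph{locally lower bounded} if locally
$H=\eta h'$, where $\eta$ is a smooth positive function and
$\Theta_{h'}\succeq0$.
\end{Definition}

For such a metric there are, near each point, $C^2$ metrics $H_m$ and a
constant $C$ with
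\begin{equation}\label{eq:Hm}
H_m\nearrow H,\qquad
\sqrt{-1}\Theta_{H_m}\ge_{\Nak}-C\omega\otimes\mathrm{Id}_E .
\end{equation}

\begin{Remark}
We have to evaluate $H$ on a set of measure zero. As in the proofs in
\cite{GMY}, $|e|_H$ means $\lim_m|e|_{H_m}\in[0,+\infty]$ at every point. This
does not depend on the choice of the $H_m$. Indeed, take a smooth $\rho$ such
that all $H_me^{-\rho}$ are Nakano semi-positive. For a local holomorphic
section $\xi$ of $E^*$, the functions $e^\rho|\xi|^2_{H_m^*}$ are
plurisubharmonic and decrease. Their limit is plurisubharmonic, so it is
determined by its values almost everywhere. Finally,
$\lim_m|e|^2_{H_m}=\sup_\xi\big(2\operatorname{Re}\xi(e)-\lim_m|\xi|^2_{H_m^*}\big)$.
\end{Remark}

\subsection{The optimal $L^2$ extension theorem}

Let $\psi$ be a quasi-plurisubharmonic function with \emph{neat analytic
singularities}: locally $\psi$ differs from $a\log\sum_j|\sigma_j|^2$ by a
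smooth function, for some $a\ge0$ and finitely many holomorphic $\sigma_j$.
Then $Z:=\{\psi=-\infty\}$ is a nowhere dense analytic set. Let
$Y=V(\mathcal I(\psi))\subset Z$ be the analytic set of points near which
$e^{-\psi}$ is not integrable, and let $Y^0$ be its regular part. The
singularities of $\psi$ are \emph{log canonical along $Y$} if
$e^{-(1-\epsilon)\psi}$ is locally integrable for all $\epsilon\in(0,1)$. The
\emph{Ohsawa measure} $dV[\psi]$ on $Y^0$ is then given by
\begin{equation}\label{eq:ohsawa}
\int_{Y^0}\gamma\,dV[\psi]
=\limsup_{x\to+\infty}\int_{\{x<-\psi<x+1\}}\gamma e^{-\psi}dV,
\qquad 0\le\gamma\in C_c(M\setminus Y_{\sing}).
\end{equation}
It need not be locally finite. Its precise description is recalled in
Section \ref{sec:ohsawa}.

\begin{Definition}[see \cite{GZ,GMY}]\label{def:G}
Let $T\in\mathbb R$ and $0<\delta<+\infty$. For a positive continuous function
$c$ on $[T,+\infty)$, define $g$ by
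\[
g''(t)=c(t)e^{-t},\qquad g'(T)=\frac1\delta c(T)e^{-T},\qquad
g(T)=\frac1{\delta^2}c(T)e^{-T}.
\]
We write $c\in\mathcal G_{T,\delta}$ if $g'(+\infty)<+\infty$ and
$(g')^2>gg''$ on $(T,+\infty)$, and we put $s=g/g'$.
\end{Definition}

The following is the main theorem of \cite{GMY}, except that the positivity of
$h$ is assumed only locally.

\begin{Theorem}[Main theorem]\label{thm:main}
Let $c\in\mathcal G_{T,\delta}$ and let $(M,\omega)$ be a weakly pseudoconvex
K\"ahler manifold. Let $\psi<-T$ be quasi-plurisubharmonic with neat analytic
singularities, log canonical along $Y=V(\mathcal I(\psi))$. Let $\varphi$ be a
measurable function such that $\varphi+\psi$ is quasi-plurisubharmonic, and
let $h$ be a measurable metric on $E$. Assume that
\begin{enumerate}
\item $\Theta_h\succeq0$, and $H:=he^{-\varphi}$ is locally lower bounded;
\item $\ddbar(\varphi+\psi)\ge0$ on $M\setminus Z$;
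\item $s(-\psi)\ddbar(\varphi+\psi)+\ddbar\psi\ge0$ on $M\setminus Z$.
\end{enumerate}
Then every $f\in H^0(Y^0,(K_M\otimes E)|_{Y^0})$ with
$\int_{Y^0}|f|^2_H\,dV[\psi]<+\infty$ is the restriction of some
$F\in H^0(M,K_M\otimes E)$ with
\begin{equation}\label{eq:main}
\int_Mc(-\psi)|F|^2_H\,dV\le
\Big(\frac1\delta c(T)e^{-T}+\int_T^{+\infty}c(t)e^{-t}dt\Big)
\int_{Y^0}|f|^2_H\,dV[\psi].
\end{equation}
\end{Theorem}

Note that the constant in \eqref{eq:main} is $g'(+\infty)$.

\subsection{The method and its sources}

We call $g\in C^2([T,+\infty))$ \emph{admissible} if
\[
g,\ g',\ g''>0,\qquad gg''\le(g')^2,\qquad g'(+\infty)<+\infty .
\]
Then $s=g/g'$ satisfies $s'=1-gg''/(g')^2\in[0,1)$. All the $L^2$ theory that
we need is contained in the following statement, which does not mention $Y$.

\begin{Proposition}\label{prop:key}
Let $g$ be admissible. Let $M$ be a K\"ahler manifold, and let $\psi<-T$ be
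quasi-plurisubharmonic with neat analytic singularities. Let
$\tilde h=he^{-\Phi}$, where $\Theta_h\succeq0$, $\Phi$ is plurisubharmonic,
and
\begin{equation}\label{eq:curv}
s(-\psi)\ddbar\Phi+\ddbar\psi\ge0\quad\text{on }M\setminus Z .
\end{equation}
Let $\Omega\Subset M$ be an open set which carries a complete K\"ahler metric.
Let $\tilde f$ be a smooth $E$-valued $(n,0)$-form on $M$ such that
$\dbar\tilde f\in L^2_{\loc}(M,\tilde h)$ and
\[
L:=\liminf_{\epsilon\to0^+}\
\epsilon\int_\Omega|\tilde f|^2_{\tilde h}\,e^{\epsilon\psi}dV<+\infty .
\]
Then there is a holomorphic $E$-valued $(n,0)$-form $F$ on $\Omega$ with
\[
F-\tilde f\in L^2_{\loc}(\Omega,\tilde h),\qquad
\int_\Omega g''(-\psi)|F|^2_{\tilde h}\,dV\le g'(+\infty)L .
\]
\end{Proposition}

We apply it three times. First, with smooth metrics, it gives local extensions
of $f$. A minimax argument selects one local extension which obeys the
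estimates for all the weights $e^{-(1-\epsilon)\psi}$ at once; this replaces
Siu's lemma. Second, by the parallelogram law, the difference of two such
extensions has $L=0$. The proposition then shows that this difference is
locally square integrable for $He^{-\psi}$; this replaces strong openness.
Third, we glue the local extensions and apply the proposition globally.

Proposition \ref{prop:key} in turn rests on the observation that the
Bochner--Kodaira--Nakano inequality is local if its gradient term is kept. So
it can be proved for singular metrics by smoothing in charts, and no global
regularization is needed.

Several ingredients are borrowed. Proposition \ref{prop:key} is a variant of
the extension theorems modulo multiplier ideals in \cite{D16,ZZ22}. Its proof
uses the twisting of \cite{OT} with the functions found in \cite{Bl,GZ}, and
approximate solutions with local corrections as in \cite{D00,D16,ZZ20,GMY}.
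Deducing integrability from $L=0$ is the mechanism of Guan--Zhou's effective
openness theorems \cite{GZeff}. Chan--Choi \cite{CC} use integrals like the
one defining $L$ to compute the Ohsawa measure. The localization is the IMS
formula of spectral theory \cite[Section 3.1]{CFKS}. Projections for
increasing metrics appear in \cite[Lemma 9.9]{GMY5} and in Watanabe's paper
\cite{Wat}, which passes from local to global $L^2$ estimates by constructing
global approximations. The minimax argument is the usual one
(cf.\ \cite{Fan}). We have not seen the localization, the minimax argument or
the parallelogram law used for the purposes above. No result of the papers
cited in this paragraph is assumed below, apart from the description of the
Ohsawa measure.

\section{Preparations}

\subsection{The Bochner--Kodaira--Nakano inequality for singular metrics}

\begin{Lemma}\label{lem:weight}
If $\Theta_h\succeq0$, and $\phi$ is quasi-plurisubharmonic with
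$\ddbar\phi\ge\theta$ for a continuous form $\theta$, then
$\Theta_{he^{-\phi}}\succeq\theta$.
\end{Lemma}

\begin{proof}
In a small chart, choose $C$ such that $\phi+C|z|^2$ is plurisubharmonic. With
standard radial mollifiers $\varrho_m$, put
$\phi_m=(\phi+C|z|^2)*\varrho_m-C|z|^2$. Then $\phi_m\searrow\phi$ and
$\ddbar\phi_m\ge\theta*\varrho_m$. Since $\theta*\varrho_m\to\theta$ locally
uniformly, the metrics $h_me^{-\phi_m}$ satisfy Definition \ref{def:nak}.
\end{proof}

Let $(X,\omega)$ be a K\"ahler manifold and let $\Theta_h\succeq\theta$. Let
$L^2_j$ be the Hilbert space of $E$-valued $(n,j)$-forms which are square
integrable for $\omega$ and $h$. Locally $h\ge h_1$, so these forms are
distributions, and the graph
\[
\Gamma=\{(u,\dbar u):u\in L^2_0,\ \dbar u\in L^2_1\}
\subset L^2_0\oplus L^2_1
\]
is closed. We write $\dbar^*\alpha=w$ to mean that $(-w,\alpha)\perp\Gamma$.
We do not need $w$ to be determined by $\alpha$: our statements hold for every
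such pair. If $\chi$ is a real $C^1$ function with $\chi$ and $|d\chi|$
bounded, then testing against $\chi u$ shows that
\begin{equation}\label{eq:leibniz}
\dbar^*\alpha=w\quad\Longrightarrow\quad
\dbar^*(\chi\alpha)=\chi w-(\dbar\chi\wedge)^*\alpha .
\end{equation}

Put $A_\theta=[\theta\wedge,\Lambda_\omega]$. On $(n,1)$-forms we have
$A_\omega=\mathrm{Id}$, and
$\langle A_\theta\alpha,\alpha\rangle=|(\dbar t\wedge)^*\alpha|^2$ when
$\theta=\sqrt{-1}\partial t\wedge\dbar t$ with $t$ real. For a $C^2$ metric
with curvature $\Theta$ and a smooth compactly supported $(n,1)$-form
$\alpha$, the Bochner--Kodaira--Nakano identity \cite[Chapter VII]{Dbook} is
\begin{equation}\label{eq:BKN}
\|D'^*\alpha\|^2
+\int\langle[\sqrt{-1}\Theta,\Lambda_\omega]\alpha,\alpha\rangle dV
=\|\dbar\alpha\|^2+\|\dbar^*\alpha\|^2 .
\end{equation}
The operator $D'^*=\sqrt{-1}[\Lambda_\omega,\dbar]$ does not depend on the
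metric of $E$.

\begin{Proposition}\label{prop:BKN}
Assume that $\omega$ is complete and $\Theta_h\succeq\theta\ge0$. If
$\alpha\in L^2_1$, $\dbar\alpha=0$ and $\dbar^*\alpha=w$, then
\[
\int_X\langle A_\theta\alpha,\alpha\rangle_h\,dV\le\|w\|^2 .
\]
\end{Proposition}

\begin{proof}
We first drop the condition $\dbar\alpha=0$ and prove that
\begin{equation}\label{eq:local}
\|D'^*\alpha\|^2+\int_X\langle A_\theta\alpha,\alpha\rangle_h\,dV
\le\|\dbar\alpha\|^2+\|w\|^2
\end{equation}
whenever $\dbar^*\alpha=w$, $\dbar\alpha\in L^2_2$, and $\alpha$ and $w$ have
compact support.

\medskip
\textbf{Step 1: forms with small support.}
Assume that the supports lie in a set $U$ as in Definition \ref{def:nak}. Fix
a real $\zeta\in C_c^\infty(U)$ which equals $1$ near them. We work on $U$,
and an index $m$ refers to the metric $h_m$.

Let $y=(-w,\alpha)$, and let $x_m=(u_m,\dbar u_m)$ be the $h_m$-orthogonal
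projection of $y$ onto the graph $\Gamma_m$. For $m\ge k$ we have
$\|x_m\|_k\le\|x_m\|_m\le\|y\|$. After passing to a subsequence, $x_m$
converges weakly for every norm $\|\cdot\|_k$ to some $x=(u,\dbar u)$, and
$\|x\|\le\|y\|$ by monotone convergence. Testing $\dbar^*\alpha=w$ against
$\zeta u$ gives $\langle x,y\rangle=0$. The Cauchy--Schwarz inequality for the
semi-positive form $h_m-h_k$ gives
\[
\|x_m\|_m^2=\langle x_m,y\rangle_m
\le|\langle x_m,y\rangle_k|+\|y\|\big(\|y\|^2-\|y\|_k^2\big)^{1/2}.
\]
Letting $m\to+\infty$ and then $k\to+\infty$, we obtain $\|x_m\|_m\to0$.

Since $y-x_m\perp\Gamma_m$, we have $\dbar_m^*(\alpha-\dbar u_m)=w+u_m$. Hence
the compactly supported form
$\alpha_m=\zeta(\alpha-\dbar u_m)=\alpha-\zeta\dbar u_m$ satisfies
\[
\dbar\alpha_m=\dbar\alpha-\dbar\zeta\wedge\dbar u_m,\qquad
\dbar_m^*\alpha_m=w+\zeta u_m+(\dbar\zeta\wedge)^*\dbar u_m ,
\]
and so
\begin{equation}\label{eq:approx}
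\|\alpha_m-\alpha\|_m+\|\dbar\alpha_m-\dbar\alpha\|_m
+\|\dbar^*_m\alpha_m-w\|_m\to0 .
\end{equation}
By Friedrichs' lemma \cite[Chapter VIII, \S3]{Dbook}, $\alpha_m$ is a limit of
smooth compactly supported forms in the graph norm of $\dbar$ and $\dbar_m^*$.
Thus \eqref{eq:BKN} gives
\[
\|D'^*\alpha_m\|_m^2+\int\langle A_\theta\alpha_m,\alpha_m\rangle_{h_m}dV
\le\|\dbar\alpha_m\|_m^2+\|\dbar_m^*\alpha_m\|_m^2
+\int\lambda_m|\alpha_m|^2_{h_m}dV .
\]
By \eqref{eq:approx} and dominated convergence, the last integral tends to
$0$, and the three terms before it tend to the corresponding terms of
\eqref{eq:local}. Moreover $D'^*\alpha_m\to D'^*\alpha$ as distributions, so
$\|D'^*\alpha\|_k\le\liminf_m\|D'^*\alpha_m\|_m$ for every $k$. This proves
\eqref{eq:local} in the present case.

\medskip
\textbf{Step 2: forms with compact support.}
Take a locally finite family of smooth real functions $\chi_j$ with
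$\sum\chi_j^2=1$, each compactly supported in a set $U$ as above. Since
$\sum\chi_jd\chi_j=0$, the Leibniz rule gives
\begin{align*}
\sum|\dbar(\chi_j\alpha)|^2
&=|\dbar\alpha|^2+\sum|\dbar\chi_j\wedge\alpha|^2,\\
\sum|\dbar^*(\chi_j\alpha)|^2
&=|w|^2+\sum|(\dbar\chi_j\wedge)^*\alpha|^2,\\
\sum|D'^*(\chi_j\alpha)|^2
&=|D'^*\alpha|^2+\sum|(\partial\chi_j\wedge)^*\alpha|^2 .
\end{align*}
For every $1$-form $a$ we have
$|a\wedge\alpha|^2+|(a\wedge)^*\alpha|^2=|a|^2|\alpha|^2$. Also
$\partial\chi_j\wedge\alpha=0$ for reasons of degree, and
$|\partial\chi_j|=|\dbar\chi_j|$. So the extra terms in the first two lines
add up to the extra term in the third. They cancel when we sum the
inequalities of Step 1 for the forms $\chi_j\alpha$, and \eqref{eq:local}
follows.

\medskip
\textbf{Step 3: closed forms.}
By completeness there are $\zeta_l\in C_c^\infty(X,[0,1])$ with $\zeta_l\to1$
and $|d\zeta_l|\le1/l$. If $\dbar\alpha=0$, then \eqref{eq:local} for
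$\zeta_l\alpha$ gives
\[
\int_X\zeta_l^2\langle A_\theta\alpha,\alpha\rangle_h\,dV
\le l^{-2}\|\alpha\|^2+\big(\|w\|+l^{-1}\|\alpha\|\big)^2 .
\]
Fatou's lemma completes the proof.
\end{proof}

Let $\mathcal K\subset L^2_1$ be the space of $\dbar$-closed forms, and let
$P$ be the orthogonal projection onto $\mathcal K$. We use H\"ormander's
duality argument in the following form.

\begin{Lemma}\label{lem:dual}
Let $v\in L^2_1$, and let $b$ be a continuous function lying between two
positive constants. Assume that $|\langle v,\alpha\rangle|^2\le
C\int_Xb|w|_h^2dV$ whenever $\alpha\in\mathcal K$ and $\dbar^*\alpha=w$. Then
there is $u\in L^2_0$ with $\dbar u=Pv$ and $\int_Xb^{-1}|u|_h^2dV\le C$.
\end{Lemma}

\begin{proof}
The Hahn--Banach and Riesz theorems give $u$ with the stated bound such that
$\langle u,w\rangle=\langle v,\alpha\rangle=\langle Pv,\alpha\rangle$ for all
these pairs. So $(u,Pv)$ is orthogonal to the orthogonal complement of
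$\Gamma$ in $L^2_0\oplus\mathcal K$. As $\Gamma$ is closed, $(u,Pv)\in\Gamma$.
\end{proof}

\subsection{The Ohsawa measure}\label{sec:ohsawa}

Let $\psi$ be as in Theorem \ref{thm:main}. Locally on $M$, take a log
resolution $\mu$ of its singularities \cite{Hi}. Every point upstairs is the
center of a chart in which
\[
\psi\circ\mu=\sum_ja_j\log|z_j|^2+\beta_0,\qquad
\mu^*(e^{-\psi}dV)=e^{\beta_1}\prod_j|z_j|^{-2d_j}\,d\lambda .
\]
Here $\beta_0,\beta_1$ are smooth and bounded, $a_j\ge\max(d_j,0)$, and
$d\lambda$ is Lebesgue measure. Log canonicity means that all $d_j\le1$. Order
the coordinates so that $d_j=1$ exactly for $j\le k$. Then $dV[\psi]$ is the
restriction to $Y^0$ of the direct image of the measure given in these charts
by
\begin{equation}\label{eq:residue}
\sum_{j\le k}\frac\pi{a_j}\,e^{\beta_1}\prod_{l\ne j}|z_l|^{-2d_l}\,
d\lambda_{\{z_j=0\}} ;
\end{equation}
see \cite{D16,Kim} and the proof of \cite[Proposition 2.13]{GMY}. For
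$0<\epsilon\le1$ we put
\[
d\nu_\epsilon=\epsilon\,e^{-(1-\epsilon)\psi}dV .
\]
The next lemma, which concerns only continuous metrics, is essentially the
definition \eqref{eq:ohsawa}. We give the computation because $dV[\psi]$ may
have infinite mass.

\begin{Lemma}\label{lem:ohsawa}
Let $U\subset M\setminus Y_{\sing}$ be open, $H_0$ a continuous metric on
$E|_U$, and $G\in H^0(U,K_M\otimes E)$. If $|G|^2_{H_0}$ is locally integrable
for $dV[\psi]$ on $U\cap Y$, then for $0\le\zeta\in C_c(U)$,
\[
\lim_{\epsilon\to0}\int_U\zeta|G|^2_{H_0}d\nu_\epsilon
=\int_{U\cap Y}\zeta|G|^2_{H_0}dV[\psi].
\]
\end{Lemma}

\begin{proof}
Let $J(x)$ be the integral of $\zeta|G|^2_{H_0}e^{-\psi}dV$ over the tube
$\{x<-\psi<x+1\}$. It is locally bounded and vanishes for $x<T-1$. By Fubini's
theorem,
\[
\int_{\mathbb R}\epsilon e^{-\epsilon x}J(x)\,dx
=\frac{e^\epsilon-1}{\epsilon}\int_U\zeta|G|^2_{H_0}d\nu_\epsilon .
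\]
So it suffices to show that $J(x)$ tends to the asserted limit as
$x\to+\infty$.

By a partition of unity we may work in one chart as above, and we regard $G$
as a $\mathbb C^r$-valued function. The measure \eqref{eq:residue} has
infinite mass near each point of $\{z_j=z_l=0\}$ for $j<l\le k$, so
$G\circ\mu$ vanishes on these sets. Hence each monomial in its Taylor series
omits at most one of $z_1,\dots,z_k$. For $k\ge1$ this gives
\[
\frac{G\circ\mu}{z_1\cdots z_k}=\sum_{j\le k}\frac{G_j}{z_j}
\]
with holomorphic $G_j$. In the square of the norm, the mixed terms are
integrable against $\prod_{l>k}|z_l|^{-2d_l}d\lambda$, so they contribute $0$
in the limit. The same holds for the whole integrand if $k=0$.

For the $j$-th diagonal term, fix nonzero values of the coordinates other than
$z_j$. On the resulting slice of the tube, $a_j\log|z_j|^2+\beta_0$ ranges in
an interval of length $1$. So the integral of $|z_j|^{-2}$ over the slice is
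uniformly bounded. As $x\to+\infty$ the slice shrinks to $z_j=0$, the
oscillation of $\beta_0$ on it tends to $0$, and this integral tends to
$\pi/a_j$. By dominated convergence, the $j$-th diagonal term tends to the
integral of $(\zeta|G|^2_{H_0})\circ\mu$ against the $j$-th term of
\eqref{eq:residue}.
\end{proof}

\subsection{Limits of holomorphic sections}

We recall two classical facts.

\begin{Lemma}\label{lem:limits}
Let $G_j$ be holomorphic maps from an open set $B\subset\mathbb C^n$ to
$\mathbb C^r$.

$(1)$ If $G_j$ converges locally uniformly outside a nowhere dense analytic
set, then it converges locally uniformly on $B$.

$(2)$ If $G_j\to G$ locally uniformly on $B$, and the germs of the $G_j$ at
$x\in B$ lie in a submodule of $\mathcal O_x^r$, then so does the germ of $G$.
\end{Lemma}

Statement (1) follows from the maximum principle, because each point is the
center of a polydisc $\Delta^{n-1}\times\Delta$ such that
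$\overline\Delta{}^{n-1}\times\partial\Delta$ misses the analytic set.
Statement (2) is Cartan's closure theorem \cite[Section 6.3]{Ho}.

\section{Proof of Proposition \ref{prop:key}}

Write $t=-\psi$. On $\Omega$ we add a complete K\"ahler metric to $\omega$,
and call the sum $\omega$ again. This leaves $|u|^2dV$ unchanged for
$(n,0)$-forms. It decreases $|v|^2dV$ for $(n,1)$-forms, and it decreases
$|dt|$. Hence $\dbar\tilde f\in L^2(\Omega,\tilde h)$, and $|dt|$ is bounded
on each set $\Omega\cap\{t\le R\}$. Since $L<+\infty$, the form $\tilde f$ is
square integrable on these sets. In this section pointwise norms refer to
$\tilde h$. Integrals are taken with respect to $dV$, and over $\Omega$ or the
indicated part of it.

\medskip
\textbf{Step 1: two bounded weights.}
Fix a smooth nonincreasing function $\chi_0$ which equals $1$ on $(-\infty,0]$
and $0$ on $[1,+\infty)$. For $\tau>T$ let $\chi=\chi_0(\cdot-\tau)$. Define
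$p\in C^1$ and $q\in C^2$ on $[T,+\infty)$ by $p(T)=g'(T)$, $q(T)=g(T)$ and
\[
\frac{p'}p=\chi\frac{g''}{g'},\qquad \frac{q'}q=\chi\frac{g'}g=\frac\chi s .
\]
Both are nondecreasing, and constant on $[\tau+1,+\infty)$. On $[T,\tau]$ we
have $p=g'$ and $q=g$. Everywhere,
\begin{equation}\label{eq:pq}
g'(T)\le p\le g'\le g'(+\infty),\qquad
\Big(\log\frac qp\Big)'=\frac{\chi s'}s .
\end{equation}
We regard these functions as functions on $\Omega$ by composing with $t$. Then
$\chi$, $p$ and $q$ are constant near $Z$.

Since $0\le\chi\le1$ and $\Phi$ is plurisubharmonic, \eqref{eq:curv} gives
$\ddbar\Phi+\frac\chi s\ddbar\psi\ge0$. Therefore
\[
\ddbar(\Phi-\log q)\ge\theta:=
\Big(\frac{\chi s'}{s^2}+\frac{|\chi'|}s\Big)\sqrt{-1}\partial t\wedge\dbar t .
\]
The form $\theta$ is semi-positive and vanishes near $Z$, so it is continuous
on $\Omega$. By Lemma \ref{lem:weight}, $\Theta_{q\tilde h}\succeq\theta$.

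\medskip
\textbf{Step 2: the twisted inequality.}
Put $\iota=(\dbar t\wedge)^*$. Let $\alpha$ be a square integrable closed
$(n,1)$-form with $\dbar^*\alpha=w$ for the metric $p\tilde h$. Apply
\eqref{eq:leibniz} with the function $q/p$. By \eqref{eq:pq}, it shows that
$\dbar^*\alpha=w-\frac{\chi s'}s\iota\alpha$ for the metric $q\tilde h$. Since
$0\le\chi s'<1$, Proposition \ref{prop:BKN} and the convexity of $|\cdot|^2$
give
\[
\int q\Big(\frac{\chi s'}{s^2}+\frac{|\chi'|}s\Big)|\iota\alpha|^2
\le\int q\Big|w-\frac{\chi s'}s\iota\alpha\Big|^2
\le\int q\Big(\frac{|w|^2}{1-\chi s'}
+\frac{\chi s'}{s^2}|\iota\alpha|^2\Big).
\]
All the terms are finite, so
\begin{equation}\label{eq:twisted}
\int\frac{q|\chi'|}s|\iota\alpha|^2\le\int\frac q{1-\chi s'}|w|^2 .
\end{equation}

\medskip
\textbf{Step 3: an almost holomorphic section.}
Write $\dbar\big((1-\chi)\tilde f\big)=v_1+v_2$, where
\[
v_1=-\chi'\,\dbar t\wedge\tilde f,\qquad v_2=(1-\chi)\dbar\tilde f .
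\]
Both forms are square integrable. Put
\[
I(\tau)=\int|\chi'||\tilde f|^2,\qquad
C_\tau=g'(+\infty)\frac{g(\tau+1)}{g(\tau)} .
\]
On $[\tau,\tau+1]$ we have $p^2s/q\le g'g/g(\tau)\le C_\tau$. So the
Cauchy--Schwarz inequality and \eqref{eq:twisted} give
\[
\Big|\int p\langle v_1,\alpha\rangle\Big|^2
=\Big|\int p\chi'\langle\tilde f,\iota\alpha\rangle\Big|^2
\le C_\tau I(\tau)\int\frac q{1-\chi s'}|w|^2 .
\]
Apply Lemma \ref{lem:dual} to the metric $p\tilde h$, with
$b=q/(p(1-\chi s'))$. We get $u\in L^2(\Omega,\tilde h)$ with
\[
\dbar u=Pv_1,\qquad \int\frac{p^2(1-\chi s')}q|u|^2\le C_\tau I(\tau).
\]
Let $F_\tau=(1-\chi)\tilde f-u$. On $\{t<\tau\}$ we have $F_\tau=-u$, and the
last weight equals $(g')^2(1-s')/g=g''$. Thus
\begin{equation}\label{eq:Ftau}
\int_{\{t<\tau\}}g''|F_\tau|^2\le C_\tau I(\tau),\qquad
F_\tau-\tilde f=-\chi\tilde f-u\in L^2(\Omega,\tilde h).
\end{equation}
Since $v_1+v_2$ is closed, $\dbar F_\tau=v_1+v_2-Pv_1=Pv_2$. By \eqref{eq:pq},
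\begin{equation}\label{eq:error}
\int|\dbar F_\tau|^2
\le\frac{g'(+\infty)}{g'(T)}\int_{\{t>\tau\}}|\dbar\tilde f|^2
\longrightarrow0\qquad(\tau\to+\infty).
\end{equation}

\medskip
\textbf{Step 4: letting $\tau\to+\infty$.}
Since $g\to+\infty$ and $g'$ is bounded, $C_\tau\to g'(+\infty)$. By Fubini's
theorem,
\[
\int_T^{+\infty}\epsilon e^{-\epsilon\tau}I(\tau)\,d\tau
\le e^\epsilon\,\epsilon\int|\tilde f|^2e^{\epsilon\psi},
\]
so $\liminf_{\tau\to+\infty}I(\tau)\le L$. Choose a sequence $\tau_j\to+\infty$
realizing this lower limit. By \eqref{eq:Ftau} we may assume that
$F_{\tau_j}$ converges weakly in $L^2(\Omega\cap\{t<R\},g''\tilde h)$ for
every $R$. The limit $F$ satisfies $\int g''|F|^2\le g'(+\infty)L$.

Let $B=\{|z|<1\}\Subset\Omega$ be a ball which is relatively compact in a
chart. The K\"ahler metric $\omega_B=-\ddbar\log(1-|z|^2)$ is complete and
dominates a positive multiple of $\omega$. By Lemma \ref{lem:weight},
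$\Theta_{(1-|z|^2)\tilde h}\succeq\omega_B$. For these metrics Proposition
\ref{prop:BKN} reads $\|\alpha\|\le\|w\|$. So Lemma \ref{lem:dual} and
\eqref{eq:error} give forms $u_j$ on $B$ with
\[
\dbar u_j=\dbar F_{\tau_j},\qquad \int_B(1-|z|^2)|u_j|^2\to0 .
\]
The forms $G_j=F_{\tau_j}-u_j$ are holomorphic on $B$ and converge to $F$
weakly in $L^2_{\loc}(B\setminus Z)$. Hence they converge locally uniformly on
$B\setminus Z$, and then on $B$ by Lemma \ref{lem:limits}(1). So $F$ is
holomorphic on $B$.

By \eqref{eq:Ftau}, $G_j-\tilde f\in L^2_{\loc}(B,\tilde h)$ for every $j$.
Thus at each point of $B$ the germs of $G_j-G_1$ lie in the submodule of
holomorphic germs which are square integrable for $\tilde h$. By Lemma
\ref{lem:limits}(2), so does the germ of $F-G_1$. Hence
$F-\tilde f\in L^2_{\loc}(B,\tilde h)$, and Proposition \ref{prop:key}
follows. \qed

\section{Proof of Theorem \ref{thm:main}}

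Let $\Phi=\varphi+\psi$. It is quasi-plurisubharmonic on $M$ and
plurisubharmonic outside the analytic set $Z$, so it is plurisubharmonic on
$M$. Hence Proposition \ref{prop:key} applies to
\begin{equation}\label{eq:data}
\tilde h=he^{-\Phi}=He^{-\psi}
\quad\text{and the function $g$ of Definition \ref{def:G}.}
\end{equation}
By an \emph{extension} on an open set $U$ we mean a holomorphic section of
$K_M\otimes E$ on $U$ which equals $f$ on $U\cap Y^0$. By the definition of
$Y$,
\begin{equation}\label{eq:vanish}
\text{a continuous section $u$ with $|u|^2e^{-\psi}\in L^1_{\loc}$ vanishes on
$Y$.}
\end{equation}
This holds for any continuous metric, and therefore also for $H$.

Every point of $M$ lies in a coordinate ball $B$ such that \eqref{eq:Hm} holds
near $\overline B$. In Steps 1--3 we fix such a ball. Let $\rho$ be a multiple
of $|z|^2$ so large that $\psi+\rho$ is plurisubharmonic and all
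$H_me^{-\rho}$ are Nakano semi-positive on $B$. Put
\[
N=\int_{B\cap Y^0}|f|^2_He^{-3\rho}dV[\psi]<+\infty .
\]
For $0<\epsilon\le1$ and an extension $G$ on $B$, put
\[
k_\epsilon(t)=\frac\epsilon{1+\epsilon}e^{-\epsilon(t-T)},\qquad
Q_\epsilon(G)=\int_Bk_\epsilon(-\psi)|G|_H^2e^{-\psi-3\rho}dV .
\]
The weight $k_\epsilon(-\psi)e^{-\psi}$ has a positive lower bound, and
$H\ge H_1$. By Montel's theorem and Fatou's lemma, every sublevel set
$\{Q_\epsilon\le C\}$ is a compact set of extensions for locally uniform
convergence.

\medskip
\textbf{Step 1: local extensions.}
\emph{Let $\epsilon_1,\dots,\epsilon_l\in(0,1]$, and let $a_1,\dots,a_l>0$
have sum $1$. Then there is an extension $G$ on $B$ with
$\sum a_iQ_{\epsilon_i}(G)\le N$.}

The function $k=\sum a_ik_{\epsilon_i}$ is positive and decreasing. Define
$g_0$ by $g_0''=k$ and $g_0(T)=g_0'(T)=k(T)$. Then $g_0'(+\infty)=1$, and
\[
g_0(t)g_0''(t)\le k(T)^2+\int_T^tg_0'g_0''
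=\frac{g_0'(T)^2+g_0'(t)^2}2\le g_0'(t)^2 .
\]
So $g_0$ is admissible, and $s_0=g_0/g_0'\ge s_0(T)=1$. The function
$\Phi_0=\psi+2\rho$ is plurisubharmonic, and
\[
s_0(-\psi)\ddbar\Phi_0+\ddbar\psi\ge2\ddbar(\psi+\rho)\ge0 .
\]

By Cartan's Theorem B there is a holomorphic function $\sigma\not\equiv0$ on
$B$ which vanishes on $B\cap Y_{\sing}$ and equals $1$ at a chosen point of
$Y^0$ in each irreducible component of $B\cap Y$. The set
$B'=B\setminus\{\sigma=0\}$ is Stein, and $B'\cap Y$ is a closed submanifold
of $B'$ which is dense in $B\cap Y$. By Theorem B again, there is an extension
$\tilde f$ on $B'$.

Exhaust $B'$ by Stein open sets $\Omega_m\Subset B'$. Apply Proposition
\ref{prop:key} on $B'$ to $\Omega_m$ and $\tilde f$, with
$(g_0,H_me^{-\rho},\Phi_0)$ in place of $(g,h,\Phi)$. Lemma \ref{lem:ohsawa},
with a cutoff $0\le\zeta\le1$ equal to $1$ on $\Omega_m$, shows that $L\le N$.
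In view of \eqref{eq:vanish}, we get extensions $G_m$ on $\Omega_m$ with
\[
\int_{\Omega_m}k(-\psi)|G_m|^2_{H_m}e^{-\psi-3\rho}dV\le N .
\]
By Montel's theorem and Fatou's lemma, a subsequence converges to an extension
$G$ on $B'$ which satisfies this inequality on $B'$ with the metric $H$. Being
square integrable, $G$ extends holomorphically across $\{\sigma=0\}$. By
continuity, $G=f$ on $B\cap Y^0$.

\medskip
\textbf{Step 2: one extension for all $\epsilon$.}
\emph{There is an extension $G_B$ on $B$ with $Q_\epsilon(G_B)\le N$ for all
$\epsilon\in(0,1]$.}

By compactness, it suffices to treat finitely many values
$\epsilon_1,\dots,\epsilon_l$. Let $D\subset[0,+\infty)^l$ be the set of all
$y$ such that some extension $G$ on $B$ satisfies $Q_{\epsilon_i}(G)\le y_i$
for every $i$. This set is convex because the $Q_\epsilon$ are convex. It is
closed by compactness, and nonempty by Step 1.

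Suppose that $(N,\dots,N)\notin D$. Then there is $a\in\mathbb R^l$ with
\[
\inf_{y\in D}\sum a_iy_i>N\sum a_i .
\]
As $D+[0,+\infty)^l\subset D$, all $a_i\ge0$. Adding a small positive number
to each $a_i$ does not decrease the left side, so it preserves the strict
inequality. We may therefore assume that all $a_i>0$ and $\sum a_i=1$. This
contradicts Step 1.

\medskip
\textbf{Step 3: the limit as $\epsilon\to0$.}
Let $G$ be any extension on an open set $U\subset B$, and let $\zeta\ge0$ be
continuous on $U$. Then
\begin{equation}\label{eq:lower}
\liminf_{\epsilon\to0}\int_U\zeta|G|^2_Hd\nu_\epsilon
\ge\int_{U\cap Y^0}\zeta|f|^2_HdV[\psi].
\end{equation}
Indeed, take $0\le\zeta_m\in C_c(U\setminus Y_{\sing})$ increasing to $\zeta$
on $U\setminus Y_{\sing}$. Apply Lemma \ref{lem:ohsawa} to
$\zeta_m|G|^2_{H_m}\le\zeta|G|^2_H$, and let $m\to+\infty$.

For $G_B$ and $0\le\zeta\in C_c(B)$ we also have the opposite inequality
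\begin{equation}\label{eq:upper}
\limsup_{\epsilon\to0}\int_B\zeta|G_B|^2_Hd\nu_\epsilon
\le\int_{B\cap Y^0}\zeta|f|^2_HdV[\psi].
\end{equation}
To see this, note that
$k_\epsilon(-\psi)e^{-\psi}dV=\frac{e^{\epsilon T}}{1+\epsilon}d\nu_\epsilon$.
So Step 2 gives \eqref{eq:upper} with $e^{-3\rho}$ in place of $\zeta$. After
scaling we may assume that $\zeta\le e^{-3\rho}$, and we subtract
\eqref{eq:lower} for the function $e^{-3\rho}-\zeta$.

\medskip
\textbf{Step 4: comparison on overlaps.}
Take a locally finite cover of $M$ by balls $B_i$ as above, and write
$G_i=G_{B_i}$. We claim that
\begin{equation}\label{eq:overlap}
G_i-G_j\in L^2_{\loc}(B_i\cap B_j,He^{-\psi}).
\end{equation}
The average of $G_i$ and $G_j$ is an extension on $B_i\cap B_j$, and
\[
|G_i-G_j|_H^2=2|G_i|_H^2+2|G_j|_H^2-4\Big|\frac{G_i+G_j}2\Big|_H^2 .
\]
Let $0\le\zeta\in C_c(B_i\cap B_j)$. Applying \eqref{eq:upper} to the first
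two terms and \eqref{eq:lower} to the third, we obtain
\[
\lim_{\epsilon\to0}\int\zeta|G_i-G_j|^2_Hd\nu_\epsilon=0 .
\]
Now apply Proposition \ref{prop:key} on $B_i\cap B_j$, with the data
\eqref{eq:data}, to $\tilde f=G_i-G_j$ and any ball
$\Omega\Subset B_i\cap B_j$. Here $L=0$, so the resulting form $F$ is zero.
The conclusion $F-\tilde f\in L^2_{\loc}(\Omega,\tilde h)$ proves
\eqref{eq:overlap}.

\medskip
\textbf{Step 5: the global extension.}
Take a partition of unity $\xi_i\in C_c^\infty(B_i)$ and put
$\tilde f=\sum\xi_iG_i$. Then $\tilde f=f$ on $Y^0$. On $B_j$ we have
$\dbar\tilde f=\sum_i\dbar\xi_i\wedge(G_i-G_j)$, so
$\dbar\tilde f\in L^2_{\loc}(M,He^{-\psi})$ by \eqref{eq:overlap}.

Let $\Psi$ be a smooth plurisubharmonic exhaustion function of $M$. The set
$M_l=\{\Psi<l\}\Subset M$ carries the complete K\"ahler metric
$\omega-\ddbar\log(l-\Psi)$, and it meets only finitely many $B_i$. Since
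$|\tilde f|^2_H\le\sum\xi_i|G_i|_H^2$, inequality \eqref{eq:upper} gives
\[
\limsup_{\epsilon\to0}\int_{M_l}|\tilde f|^2_Hd\nu_\epsilon
\le\int_{Y^0}|f|^2_HdV[\psi].
\]
Apply Proposition \ref{prop:key} with the data \eqref{eq:data} to $\tilde f$
and $\Omega=M_l$. By \eqref{eq:vanish}, and since
$g''(-\psi)e^{-\psi}=c(-\psi)$, we get an extension $F_l$ on $M_l$ with
\[
\int_{M_l}c(-\psi)|F_l|^2_HdV\le g'(+\infty)\int_{Y^0}|f|^2_HdV[\psi].
\]
On $M\setminus Z$, the metric $c(-\psi)H$ is locally bounded below by
continuous metrics. By Montel's theorem and Lemma \ref{lem:limits}(1), a
subsequence of $F_l$ converges locally uniformly on $M$ to an extension $F$.
Fatou's lemma gives \eqref{eq:main}, which completes the proof of Theorem
\ref{thm:main}. \qed

\begin{thebibliography}{99}

\bibitem{BL} B. Berndtsson and L. Lempert, A proof of the Ohsawa--Takegoshi
theorem with sharp estimates, J. Math. Soc. Japan 68 (2016), 1461--1472.

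\bibitem{Bl} Z. B\l ocki, Suita conjecture and the Ohsawa--Takegoshi extension
theorem, Invent. Math. 193 (2013), 149--158.

\bibitem{Cao} J. Cao, Ohsawa--Takegoshi extension theorem for compact K\"ahler
manifolds and applications, in Complex and Symplectic Geometry, Springer INdAM
Ser. 21, Springer, 2017, 19--38.

\bibitem{dC} M. A. de Cataldo, Singular Hermitian metrics on vector bundles,
J. Reine Angew. Math. 502 (1998), 93--122.

\bibitem{CC} T. O. M. Chan and Y.-J. Choi, Extension with log-canonical
measures and an improvement to the plt extension of
Demailly--Hacon--P\u{a}un, arXiv:1912.08076.

\bibitem{Ch} B.-Y. Chen, The weight-lowering technique and the
Ohsawa--Takegoshi extension theorem, arXiv:2612.27301.

\bibitem{CFKS} H. L. Cycon, R. G. Froese, W. Kirsch and B. Simon,
Schr\"odinger Operators, Springer, Berlin, 1987.

\bibitem{D94} J.-P. Demailly, Regularization of closed positive currents of
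type $(1,1)$ by the flow of a Chern connection, Aspects Math. E26, Vieweg,
1994, 105--126.

\bibitem{D00} J.-P. Demailly, On the Ohsawa--Takegoshi--Manivel $L^2$
extension theorem, Progr. Math. 188, Birkh\"auser, 2000, 47--82.

\bibitem{D16} J.-P. Demailly, Extension of holomorphic functions defined on
non reduced analytic subvarieties, Adv. Lect. Math. 35, International Press,
2016, 191--222.

\bibitem{Dbook} J.-P. Demailly, Complex Analytic and Differential Geometry,
online book, 2012.

\bibitem{Fan} K. Fan, Minimax theorems, Proc. Nat. Acad. Sci. U.S.A. 39
(1953), 42--47.

\bibitem{GMY5} Q. Guan, Z. Mi and Z. Yuan, Boundary points, minimal $L^2$
integrals and concavity property V---vector bundles, arXiv:2206.00443.

\bibitem{GMY} Q. Guan, Z. Mi and Z. Yuan, Optimal $L^2$ extension for
holomorphic vector bundles with singular hermitian metrics, arXiv:2210.06026.

\bibitem{GZ} Q. Guan and X. Zhou, A solution of an $L^2$ extension problem
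with an optimal estimate and applications, Ann. of Math. (2) 181 (2015),
1139--1208.

\bibitem{GZso} Q. Guan and X. Zhou, A proof of Demailly's strong openness
conjecture, Ann. of Math. (2) 182 (2015), 605--616.

\bibitem{GZeff} Q. Guan and X. Zhou, Effectiveness of Demailly's strong
openness conjecture and related problems, Invent. Math. 202 (2015), 635--676.

\bibitem{Hi} H. Hironaka, Resolution of singularities of an algebraic variety
over a field of characteristic zero I, II, Ann. of Math. (2) 79 (1964),
109--203, 205--326.

\bibitem{Ho} L. H\"ormander, An Introduction to Complex Analysis in Several
Variables, third edition, North-Holland, Amsterdam, 1990.

\bibitem{Kim} D. Kim, $L^2$ extension of holomorphic functions for log
canonical pairs, arXiv:2108.11934.

\bibitem{LPWZ} Y. Li, M. P\u{a}un, Z. Wang and X. Zhou, Psh variation of
singular K\"ahler--Einstein metrics and invariance of plurigenera for smooth
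K\"ahler families, arXiv:2610.07826.

\bibitem{LXZ} Z. Liu, W. Xu and X. Zhang, Griffiths positivity and optimal
$L^2$ extensions for $L^2$-optimal singular Hermitian metrics,
arXiv:2612.43309.

\bibitem{OT} T. Ohsawa and K. Takegoshi, On the extension of $L^2$ holomorphic
functions, Math. Z. 195 (1987), 197--204.

\bibitem{Wat} Y. Watanabe, Equisingular approximation of singular Hermitian
metrics on vector bundles and its applications, arXiv:2612.37722.

\bibitem{ZZ18} X. Zhou and L. Zhu, An optimal $L^2$ extension theorem on
weakly pseudoconvex K\"ahler manifolds, J. Differential Geom. 110 (2018),
135--186.

\bibitem{ZZ20} X. Zhou and L. Zhu, Optimal $L^2$ extension of sections from
subvarieties in weakly pseudoconvex manifolds, Pacific J. Math. 309 (2020),
475--510.

\bibitem{ZZ22} X. Zhou and L. Zhu, Extension of cohomology classes and
holomorphic sections defined on subvarieties, J. Algebraic Geom. 31 (2022),
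137--179.

\bibitem{ZGZ} L. Zhu, Q. Guan and X. Zhou, On the Ohsawa--Takegoshi $L^2$
extension theorem and the Bochner--Kodaira identity with non-smooth twist
factor, J. Math. Pures Appl. 97 (2012), 579--601.

\end{thebibliography}

\end{document}
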